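\documentclass{article}
\usepackage{amsmath,amssymb}
\title{\bf On the fate of tachyon, sub-quantum and quintessence phantom cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which potentials lead to a big rip in the tachyon and sub-quantum models of phantom energy. No potential that is smooth and positive on the whole real line can produce a singularity at finite time. For a convex potential $V$ diverging at $\Phi_*$, a field climbing towards $\Phi_*$ ends in a big rip if and only if $\int(\Phi_*-\Phi)\sqrt V\,d\Phi$ converges and $\int V^{-1}(\int V)^3d\Phi$ diverges. Similar tests identify the sudden singularity, the big freeze and the little rip. They use no approximation, do not depend on the initial data or on the sub-quantum potential, and hold in the presence of matter, curvature and shear. Convexity can be greatly weakened but not simply dropped: we construct an increasing potential that admits both big and little rips. The method also gives sharp criteria for the ordinary phantom scalar.
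\end{abstract}

\section{Introduction}

Observations continue to leave room for dark energy with $\omega=P/\rho<-1$ (see \cite{Mishra} for a recent appraisal). The density of this phantom energy grows with the expansion, and for constant $\omega$ the universe ends in a big rip \cite{Caldwell}. When $\omega$ varies, the end may instead be a sudden singularity or a big freeze \cite{types}, or there may be a little rip or a pseudo-rip at infinite time \cite{little}. These possibilities are reviewed in \cite{review}. For a given field theory one would like to read off from the potential which of them occurs.

Gonz\'alez-D\'{\i}az \cite{GD} obtained a phantom regime by Wick rotating the tachyon field \cite{Pad}. He exhibited a big rip for flat solutions with constant $\omega$, whose potential has a double pole, and argued from an ansatz for the Hubble parameter that the sub-quantum extension \cite{SQ} also has one. For other phantom tachyon potentials, Hao and Li \cite{HL} found de Sitter attractors at maxima, and Fang and Lu \cite{FL} studied the critical points of a larger autonomous system. More is known about the ordinary, quintessence-type phantom. Sami and Toporensky \cite{ST} treated power-law, exponential and steeper potentials. Faraoni \cite{Far} considered general potentials, and left open the problem of a sharp criterion separating finite from infinite lifetime. Kujat, Scherrer and Sen \cite{KSS} derived such a criterion within the slow-roll approximation, for models with $\omega\to-1$. We know of no necessary and sufficient conditions that have been proved for general potentials in any of these theories.

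In this paper we obtain such conditions for all three. We do not solve the field equations or expand about an attractor. Instead we bound the lifetime and the total expansion of an arbitrary solution by integrals of the potential. The tests for a sudden singularity and a big freeze hold for every increasing potential. The test separating the big rip from the little rip needs a weak regularity condition, and we show that some condition of this kind is unavoidable. The tachyon solution of \cite{GD} turns out to lie close to one edge of the big rip range. We also correct two assignments of singularity type made in \cite{ST,KSS}.

The plan is the following. Sec.~2 sets up the tachyon model and the admissible universes. In Sec.~3 we derive the tests and the example that limits them. Sec.~4 extends the tests to the sub-quantum theory, and Sec.~5 to the ordinary phantom scalar. Our conclusions are collected in Sec.~6.

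\section{Tachyon model for phantom energy}

We set $8\pi G=1$. The potential $V(\Phi)$ is positive and $C^2$ on an open interval, whose ends may be infinite and whose right end is called $\Phi_*$. A prime means $d/d\Phi$, and a subscript $0$ refers to $t=0$. With $u=\dot\Phi$ and $\gamma=\sqrt{1+u^2}$, the rotated tachyon has \cite{GD}
\begin{equation}\label{tach}
P=-V\gamma,\qquad \rho=\frac V\gamma,\qquad
\frac{\dot u}{\gamma^2}+3Hu=\frac{V'}V .
\end{equation}
The momentum $\Pi=-\partial P/\partial u=\rho u$ satisfies $V^2=\rho^2+\Pi^2$, and
\begin{equation}\label{ham}
\rho+P=-\Pi u,\qquad \dot\rho=3H\Pi u,\qquad
\dot\Pi+3H\Pi=\rho_VV' .
\end{equation}
Here $\rho_V$ is the derivative of $\rho$ with respect to $V$ at fixed $\Pi$, which for the tachyon equals $\gamma$. Eqs.~(\ref{ham}) will hold in all our models.

We allow finitely many additional comoving perfect fluids, separately conserved, with $\rho_i\ge0$ and constant $\omega_i\ge-1$. The universe is initially expanding, $H_0>0$, and is either
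\begin{itemize}
\item[(i)] of Bianchi type I--VIII, which includes flat and open Friedmann models, or
\item[(ii)] a closed Friedmann model with $\rho_0>3/a_0^2$.
\end{itemize}
Let $a$ be the mean scale factor, $H=\dot a/a$, $\sigma$ the shear scalar and $R$ the spatial scalar curvature. Then
\begin{align}
3H^2&=\rho+\sum\rho_i+\sigma^2-\tfrac12R,\label{con}\\
\dot H&=-\tfrac12\Big[\rho+P+\sum(1+\omega_i)\rho_i\Big]-\sigma^2+\tfrac16R .
\end{align}
The letters $c,C$ denote positive constants that may depend on the solution but not on time. We write $f_1\asymp f_2$ when $cf_2\le f_1\le Cf_2$.

The geometry can be controlled as in cosmic no-hair arguments \cite{Wald}. Put $Z=3H^2-\rho$. In case (i) one has $R\le0$ \cite{Wald}. Hence $Z\ge0$, $H$ never vanishes, $\rho$ is nondecreasing, and
\[
\dot Z=-H\Big[3\sum(1+\omega_i)\rho_i+6\sigma^2-R\Big]\le0 .
\]
It follows that $\rho\le3H^2\le\rho/\Omega_0$, where $\Omega_0=\rho_0/3H_0^2$. In case (ii), $Z=\sum\rho_i-3/a^2$ stays between $-3/a_0^2$ and $\sum\rho_{i0}$ while $H>0$. Then $3H^2\ge[1-3/(a_0^2\rho_0)]\rho$, and again $H$ cannot vanish. In both cases $Z$ has a finite limit and
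\begin{equation}\label{H}
H\asymp\sqrt\rho,\qquad \rho\ge\rho_0 .
\end{equation}

Let $[0,t_*)$ be the maximal interval of existence. The possible fates are defined by the limits as $t\to t_*$:
\begin{center}
\begin{tabular}{lccc}
 & $t_*$ & $a$ & $\rho$\\ \hline
sudden singularity ($|P|\to\infty$) & finite & finite & finite\\
big freeze & finite & finite & $\infty$\\
big rip & finite & $\infty$ & $\infty$\\
little rip & $\infty$ & $\infty$ & $\infty$\\
pseudo-rip & $\infty$ & $\infty$ & finite
\end{tabular}
\end{center}
In the last case $H$ tends to a positive constant. Note that $|P|\ge\rho$ always, and that by (\ref{H}) a bounded scale factor implies $t_*<\infty$.

Suppose that $\Phi$ stays in a compact part of its range. Then $\rho\le V$ and $\gamma\le V/\rho_0$ are bounded, and so are $H$ and $\sigma$, by (\ref{H}) and (\ref{con}). With bounded extrinsic curvature the spatial metric cannot degenerate in finite time. Thus $t_*=\infty$ and we have a pseudo-rip.

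Every other solution is eventually monotonic. Indeed, if $u$ and $V'$ vanish together the field is constant. Otherwise the zeros of $u$ are simple and $\rho$ increases strictly. If $u(t_1)=0$, then for $t>t_1$
\[
V(\Phi(t))\ge\rho(t)>\rho(t_1)=V(\Phi(t_1)).
\]
So the field never returns to a turning point, and two turning points would confine it between them. An unconfined field must therefore run monotonically to an end of its range. After a reflection and a shift of the time origin we may assume
\begin{equation}\label{run}
u>0\ \hbox{ on }[0,t_*),\qquad \Phi\to\Phi_* .
\end{equation}

If $V'>0$ on $[\Phi_0,\Phi_*)$ and $u_0>0$, then (\ref{run}) is automatic. For $a^3\Pi$ increases by (\ref{ham}), so $u$ stays positive. Were the field confined, we would have $t_*=\infty$ and $\dot\Pi\ge c-C\Pi$. This keeps $\Pi$, and hence $u$, away from zero, which is a contradiction.

\section{Fates of the tachyon phantom}

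Put $X=\Phi_*-\Phi$ and $W(\Phi)=1+\int_{\Phi_0}^\Phi V$. The fate will be decided by the integrals
\begin{equation}\label{I}
I_1=\int V\,d\Phi,\qquad I_2=\int\frac{W^3}V\,d\Phi,\qquad
I_3=\int X\sqrt V\,d\Phi ,
\end{equation}
taken from $\Phi_0$ to $\Phi_*$. Their convergence does not depend on $\Phi_0$. For $V'>0$ we also use
\begin{equation}
J=\int\frac{V^{3/2}}{V'}\,d\Phi ,
\end{equation}
which is proportional to the lifetime computed in the slow-roll approximation.

We call $V$ \emph{regular} if $V^mV'$ is monotonic near $\Phi_*$ for some real $m$. Equivalently, $\ln V$ or some nonzero power of $V$ is convex or concave there. In particular, every convex potential is regular. We shall establish the following two statements.

\medskip\noindent{\bf Result 1.} {\it Let $V$ be arbitrary. If $t_*<\infty$, the field runs to a finite end of its range, which we take to be $\Phi_*$, and $I_3<\infty$. If $\rho$ or $P$ diverges there, $V$ is unbounded. In particular, a potential defined on the whole real line gives $t_*=\infty$ for every solution.}

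\medskip\noindent{\bf Result 2.} {\it Let $V'>0$ on $[\Phi_0,\Phi_*)$ and $u_0>0$. If $\Phi_*=\infty$, the fate is a little rip when $V$ is unbounded and a pseudo-rip otherwise. If $\Phi_*<\infty$ and $V\to\infty$ there, then:
\begin{itemize}
\item[(a)] there is a sudden singularity if and only if $I_1<\infty$;
\item[(b)] there is a big freeze if and only if $I_1=\infty$ and $I_2<\infty$;
\item[(c)] if $I_2=\infty$, there is a big rip or a little rip; it is a big rip if $J<\infty$, and a little rip if $I_3=\infty$;
\item[(d)] for regular $V$, there is a big rip if and only if $I_2=\infty$ and $I_3<\infty$, and a little rip if and only if $I_3=\infty$.
\end{itemize}}

Since the time origin can be moved, Result 2 covers every solution that runs to $\Phi_*$, provided only that $V'>0$ near $\Phi_*$.

To prove Result 1 we may assume (\ref{run}). From (\ref{ham}) and (\ref{H}),
\begin{equation}\label{u2}
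\frac d{dt}\rho^{-1/2}=-\frac{3H}{2\sqrt\rho}\,u^2\le-cu^2 .
\end{equation}
Hence $\int u^2dt$ is bounded, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{range}
(\Phi-\Phi_0)^2\le t\int_0^tu^2dt\le Ct .
\end{equation}
So $t_*<\infty$ forces $\Phi_*<\infty$. Moreover $\rho\le|P|\le V^2/\rho_0$, so a divergence requires unbounded $V$.

For finite $\Phi_*$ we use the field as independent variable, as in the Hamilton--Jacobi approach \cite{HJ}. Let $g=\sqrt\rho$. Then $g'=3H\Pi/(2\sqrt\rho)\asymp\Pi$, and therefore
\begin{equation}\label{key}
g\asymp\sqrt\rho,\qquad V\asymp g^2+g',\qquad u\asymp\frac{g'}{g^2} .
\end{equation}
Since $dt=d\Phi/u$ and $H\asymp g$, we get
\begin{equation}\label{SN}
t_*\asymp S\equiv\int\frac{g^2}{g'}\,d\Phi,\qquad
\ln\frac{a(t_*)}{a_0}\asymp N\equiv\int\frac{g^3}{g'}\,d\Phi .
\end{equation}

Suppose $S<\infty$. We follow the standard proof of Hardy's inequality \cite{HLP}. For $b<\Phi_*$ put
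\[
A=\int_{\Phi_0}^b(b-\Phi)^2g'\,d\Phi,\qquad
B=\int_{\Phi_0}^b(b-\Phi)\,g\,d\Phi .
\]
Integration by parts gives $A\le2B$, and Cauchy--Schwarz gives $B^2\le AS$. Thus $B\le2S$ and $A\le4S$. As $\sqrt V\le C(g+\sqrt{g'})$,
\[
\int_{\Phi_0}^b(b-\Phi)\sqrt V\,d\Phi\le C\big(B+\sqrt{X_0A}\big)
\le2C\big(S+\sqrt{X_0S}\big).
\]
Letting $b\to\Phi_*$ we find $I_3<\infty$, and Result 1 is proved.

We turn to Result 2. If $\Phi_*=\infty$, then $t_*=\infty$ by (\ref{range}), and a bounded $V$ gives a bounded $\rho$. If $V\to\infty$ while $\rho$ stayed bounded, then $\Pi\to\infty$, and $(\sqrt\rho)'\asymp\Pi$ would make $\rho$ unbounded. This settles the case $\Phi_*=\infty$. The case $\Phi_*<\infty$ takes four steps.

First, \emph{$\rho$ is bounded if and only if $I_1<\infty$.} Integrating $g'\le CV$ we obtain
\begin{equation}\label{gW}
g\le CW ,
\end{equation}
so $I_1<\infty$ bounds $\rho$. Conversely, if $g$ is bounded then $I_1\le C\int(g^2+g')d\Phi<\infty$. In that event $\Pi$ and $u$ diverge with $V$, and $|P|\to\infty$.

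Second, \emph{$a$ is bounded if and only if $I_2<\infty$.} Suppose $N<\infty$. We have $2g^2\le g'+g^4/g'$, and $\int_{\Phi_0}^\Phi g^4/g'\le Ng(\Phi)$ because $g$ increases. Integrating $V\le C(g^2+g')$ then yields
\begin{equation}\label{Wg}
W\le Cg .
\end{equation}
Together with $V\ge cg'$, this gives $I_2\le CN<\infty$.

Conversely, suppose $I_2<\infty$. We claim that $W^2/V\to0$. This is clear if $W$ is bounded. If not, define $\bar\Phi<\Phi$ by $W(\bar\Phi)=W(\Phi)/2$, so that $\bar\Phi\to\Phi_*$ as $\Phi\to\Phi_*$. Since $V$ increases,
\begin{equation}\label{half}
\int_{\bar\Phi}^\Phi\frac{W^3}V\,d\Phi
=\int_{W(\Phi)/2}^{W(\Phi)}\frac{W^3}{V^2}\,dW
\ge\frac{15}{64}\,\frac{W(\Phi)^4}{V(\Phi)^2}.
\end{equation}
The left side tends to zero, which proves the claim. By (\ref{gW}) we now have $g^2/V\to0$, so (\ref{key}) gives $g'\ge cV$ near $\Phi_*$. There $g^3/g'\le CW^3/V$, and $N<\infty$.

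Since $I_1<\infty$ implies $I_2<\infty$, these two steps prove (a), (b) and the first assertion of (c). The assertion about $I_3$ in (c) is contained in Result 1.

Third, \emph{$J<\infty$ implies $t_*<\infty$.} Let $\lambda=V'/V^{3/2}$ and $F=\ln(u/\gamma)<0$. The field equation in (\ref{tach}) reads
\begin{equation}
\frac\lambda u=\frac{\dot F+3H}{\sqrt V}.
\end{equation}
For any function $F\le0$ and increasing $V$,
\begin{equation}\label{parts}
\int_0^t\frac{\dot F}{\sqrt V}\,dt
=\frac F{\sqrt V}-\frac{F_0}{\sqrt{V_0}}
+\int_0^t\frac{F\dot V}{2V^{3/2}}\,dt\le\frac{|F_0|}{\sqrt{V_0}} .
\end{equation}
Also $3H/\sqrt V$ is bounded by a constant $\alpha$. Hence, with $\beta=|F_0|/\sqrt{V_0}$,
\begin{equation}\label{lin}
\int_0^t\frac\lambda u\,dt\le\alpha t+\beta .
\end{equation}
On the other hand $\int_0^t(u/\lambda)\,dt\le J$. By Cauchy--Schwarz $t^2\le(\alpha t+\beta)J$, so that $t_*\le\alpha J+\beta/\alpha$. This completes (c).

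Fourth, \emph{for regular $V$, $I_3<\infty$ implies $J<\infty$.} Regard $X$ as a decreasing function of $V$, with $|dX/dV|=1/V'$. Then $V^{-m}|dX/dV|$ is monotonic for large $V$. So throughout one of the intervals $[V/2,V]$ and $[V,2V]$, the function $|dX/dV|$ is at least $2^{-|m|}$ times its value at $V$. Integrating over that interval gives $V|dX/dV|\le CX(V/2)$. Therefore
\[
J=\int V^{3/2}\Big(\frac{dX}{dV}\Big)^2dV\le C+C\int X^2\,d\sqrt V .
\]
Writing $X^2=2\int_\Phi^{\Phi_*}X$ and exchanging the integrations, we see that the last integral equals $2\int X(\sqrt V-\sqrt{V_0})\,d\Phi\le2I_3$. This proves (d).

\medskip
In case (i) the constants are explicit. We can take $c=\sqrt3/2$ in (\ref{u2}) and $\alpha=\sqrt{3/\Omega_0}$. The remaining lifetime on any increasing potential then obeys
\begin{equation}
\frac{\sqrt{3\rho_0}}2\,(\Phi_*-\Phi_0)^2\le t_*\le
\sqrt{\frac3{\Omega_0}}\;J+\sqrt{\frac{\Omega_0}{3V_0}}\,\ln\frac{\gamma_0}{u_0}.
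\end{equation}
The constant-$\omega$ solutions of \cite{GD} attain the lower bound.

As an illustration take $V\propto X^{-n}|\ln X|^\nu$ with $n>0$, which is convex near the pole. For $n\le1$ the integral $I_2$ converges. For $n>1$ its integrand behaves as $X^{3-2n}|\ln X|^{2\nu}$. The integrand of $I_3$ is proportional to $X^{1-n/2}|\ln X|^{\nu/2}$. Result 2 gives
\begin{center}
\begin{tabular}{ll}
sudden singularity: & $n<1$; \ or $n=1$, $\nu<-1$\\
big freeze: & $1<n<2$; \ or $n=1$, $\nu\ge-1$; \ or $n=2$, $\nu<-\frac12$\\
big rip: & $2<n<4$; \ or $n=2$, $\nu\ge-\frac12$; \ or $n=4$, $\nu<-2$\\
little rip: & $n>4$; \ or $n=4$, $\nu\ge-2$.
\end{tabular}
\end{center}
The potential of \cite{GD} has $n=2$, $\nu=0$. A logarithmic factor suffices to turn its big rip into a big freeze, and a sufficiently strong pole removes the singularity altogether.

It remains to ask whether a better test could dispense with regularity. The answer is negative.

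\medskip\noindent{\bf Result 3.} {\it There is a smooth potential, with $V'>0$ and $V\to\infty$ at a finite $\Phi_*$, for which the fate of a flat Friedmann universe containing only the field depends on the initial data. Starting from $\Phi_0$, all large $u_0$ give a big rip and all small $u_0>0$ give a little rip.}

\medskip
To construct it, let $y=2/(3H)$, $\ell=2/\sqrt{3V}$ and $z=y/\ell=\sqrt{V/\rho}$. The dynamics reduces to
\begin{equation}\label{y}
y'=-\Pi/\rho=-f(z),\qquad u=u(z),
\end{equation}
with $f(z)=u(z)=\sqrt{z^4-1}$. We use only the following properties. Both functions are smooth, positive and increasing for $z>1$; both are $\asymp\sqrt{z-1}$ on $(1,2]$; and $f\asymp z^2$ on $[2,\infty)$. In this construction $c$ and $C$ depend only on these two functions.

Consider first a plateau $\ell\equiv\epsilon$. On it the quantity
\[
r=\epsilon\int_1^{y/\epsilon}\frac{dz}{f(z)}\le C\epsilon
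\]
satisfies $r'=-1$, so it is the distance the field can still travel. The listed properties give $u\ge cr/\epsilon$ always, and $u\le Cr/\epsilon$ for small $r/\epsilon$. Let two solutions enter the plateau with $y_+>y_->\epsilon$, and put $\delta=1/y_--1/y_+$. Since $f\le Cz^2$, their values of $r$ on entry satisfy $r_+-r_-\ge c\,\epsilon^2\delta$. If the plateau has length $d<r_-$, the faster solution crosses it in a time at most
\begin{equation}\label{cross}
C\epsilon\ln\frac{r_+}{r_+-r_-}\le C\epsilon\ln\frac C{\epsilon\delta}.
\end{equation}
For fixed $y_\pm$ this tends to zero with $\epsilon$, uniformly in $d$. The crossing time of the slower solution diverges as $d\to r_-$.

We now proceed by induction on $j\ge0$. Suppose that $\ell$ has been defined up to $\Phi_j$, smooth and with $\ell'<0$, and that two solutions arrive there with $y_+>y_->\ell(\Phi_j)$. For $j=0$ these data are chosen freely. Take $\epsilon<\min(\ell(\Phi_j),2^{-j})$ so small that the right side of (\ref{cross}) is less than $2^{-j}$. Then take $d<r_-$ such that the slower crossing time exceeds $1$, and set $\Phi_{j+1}=\Phi_j+d$.

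Continue $\ell$ smoothly, with $\ell'<0$, so that it falls below $\epsilon+\eta$ within $[\Phi_j,\Phi_j+\eta]$ and reaches $\epsilon$ at $\Phi_{j+1}$. Let $\eta\to0$ with everything else fixed. On the short interval each $y$ changes by $O(\eta)$ and $z$ stays away from $1$, so the time spent there is $O(\eta)$. On the remaining interval the plateau solutions also have $z$ bounded away from $1$. By continuous dependence, the solutions of (\ref{y}) and their speeds converge uniformly to those on the plateau. For small $\eta$ both inequalities on the crossing times therefore persist. We also have $y_+>y_->\ell$ at $\Phi_{j+1}$, since solutions of (\ref{y}) cannot cross. This closes the induction.

The lengths $d\le C2^{-j}$ are summable, so $\Phi_j\to\Phi_*<\infty$, and $V\to\infty$ there. The faster solution has $t_*\le2$ and the slower one has $t_*=\infty$. The latter is thus a little rip, which forces $I_2=\infty$. By Result 2(c) the former is then a big rip. Finally, solutions do not cross and $u$ increases with $y$, so $t_*$ is a nonincreasing function of $u_0$. Result 3 follows.

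\section{Fates of the sub-quantum phantom}

Let $Q=V_{SQ}>0$ be the constant sub-quantum potential, and assume $\inf V>Q$. Put $k=\sqrt{1-Q^2/V^2}$, and let $E(x,k)=\int_0^x\sqrt{1-k^2\sin^2\vartheta}\,d\vartheta$. Before rotation the Lagrangian is \cite{GD,SQ}
\begin{equation}
-VE\Big(\arcsin\sqrt{1-\dot\phi^2},\,k\Big)
=-VE(\tfrac\pi2,k)+\int_0^{\dot\phi}\sqrt{Q^2+\frac{V^2v^2}{1-v^2}}\;dv ,
\end{equation}
where we have substituted $v=\cos\vartheta$.

The rotation $\dot\phi=iu$ needs some care. Along $v=is$ the square root is real up to $s=u_Q\equiv Q/\sqrt{V^2-Q^2}$ and imaginary beyond. The phantom regime is $u>u_Q$, as found in \cite{GD}. On the branch with $\rho+P<0$, the continued Lagrangian is
\[
P+i\int_0^{u_Q}\sqrt{Q^2-\frac{V^2s^2}{1+s^2}}\;ds ,
\]
where
\begin{equation}\label{PQ}
P=-VE(\tfrac\pi2,k)-\int_{u_Q}^u\Pi(s)\,ds,\qquad
\Pi(u)=\sqrt{\frac{V^2u^2}{1+u^2}-Q^2}.
\end{equation}
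There is thus an imaginary term, not noted in \cite{GD}. It is independent of $u$ and smaller than $Qu_Q$, but it cannot appear in real Einstein equations. We therefore define the phantom theory by the real part (\ref{PQ}). This prescription preserves the threshold and the expression for $\rho+P$ of \cite{GD}, and reduces to (\ref{tach}) as $Q\to0$. With $\rho=u\,\partial P/\partial u-P$, the field equations are again (\ref{ham}).

\medskip\noindent{\bf Result 4.} {\it In the theory (\ref{PQ}), Result 1 holds for every solution that does not leave the phantom regime. Result 2 holds with $u_0>0$ replaced by $\Pi_0>0$, and under its hypotheses the phantom regime is never left. The tests do not contain $V_{SQ}$.}

\medskip
We begin by finding the density in closed form. Define $\psi\in(0,\pi/2)$ and $p$ by
\[
\Pi=kV\cos\psi,\qquad p=\frac{Vu}\gamma=\sqrt{\Pi^2+Q^2}.
\]
Then $k\sin\psi=1/\gamma$ and $p^2=V^2\cos^2\psi+Q^2\sin^2\psi$. At fixed $V$ we have $d\rho=-u\,d\Pi=p\,d\psi$, and $\rho=VE(\pi/2,k)$ at $\psi=\pi/2$. Hence
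\begin{equation}\label{rhoQ}
\rho=\int_0^\psi\sqrt{V^2\cos^2\vartheta+Q^2\sin^2\vartheta}\;d\vartheta=VE(\psi,k).
\end{equation}
The density is thus automatically positive. Since $\sin\psi\le E(\psi,k)\le\frac\pi2\sin\psi$ and $k$ is bounded away from zero, $\rho\asymp V/\gamma$. Using $V^2=(V/\gamma)^2+p^2$ we find
\begin{equation}\label{compQ}
V\asymp\rho+p,\qquad \rho u\asymp p\asymp\Pi+Q .
\end{equation}
Next we differentiate (\ref{rhoQ}) at fixed $\Pi$, using $\partial\psi/\partial V=\cot\psi/(k^2V)$. As $Q<V$ and $p\ge V\cos\psi$,
\begin{equation}\label{rhoV}
\rho_V\ge\int_0^\psi\cos^2\vartheta\,d\vartheta+\frac{p\cot\psi}{k^2V}
\ge\frac\psi2+\cos^2\psi\ge\frac12 .
\end{equation}

We can now go through the earlier arguments. The derivation of (\ref{H}) used only $\rho>0$ and $\rho+P\le0$, so it still applies. By (\ref{compQ}), bounded $V$ implies bounded $\rho$, $u$ and $P$. A confined solution therefore continues as long as it stays in the phantom regime. It cannot stay there for ever, because $u>u_Q\ge Q/V$. So every solution that remains phantom obeys (\ref{run}). If $V'>0$, then $a^3\Pi$ increases by (\ref{ham}) and (\ref{rhoV}), and the solution does remain phantom.

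We still have $(\sqrt\rho)'\asymp\Pi$. Hence $u\le C(\sqrt\rho)'/\rho+CQ/\rho_0$, and (\ref{range}) is replaced by
\[
(\Phi-\Phi_0)^2\le t\int_{\Phi_0}^\Phi u\,d\Phi\le Ct\,(1+\Phi-\Phi_0).
\]
Once more $t_*<\infty$ forces $\Phi_*<\infty$. Also, if $V\to\infty$ with $\rho$ bounded, then $\Pi$ and $u$ diverge by (\ref{compQ}). This is what was needed for the case $\Phi_*=\infty$, and for the divergence of $P$ at a sudden singularity.

For finite $\Phi_*$, the sub-quantum potential can be absorbed by taking
\begin{equation}
g=\sqrt\rho+Q\,(\Phi-\Phi_0).
\end{equation}
The added term is bounded, so $g\asymp\sqrt\rho$, while $g'\asymp\Pi+Q\asymp p$. By (\ref{compQ}), all three relations (\ref{key}) hold for this $g$. The proof that $S<\infty$ implies $I_3<\infty$, and the first two steps in the proof of Result 2, used the dynamics only through these relations. The fourth step concerns the potential alone.

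For the third step we use $u\ge p/V$, $\Pi\le p$, (\ref{ham}) and (\ref{rhoV}) to obtain
\begin{equation}\label{thirdQ}
\frac\lambda u\le\frac{V'}{p\sqrt V}\le\frac2{\sqrt V}\Big(\frac{\dot\Pi}p+3H\Big)
=\frac2{\sqrt V}\Big(\dot F+\frac{\dot V}V+3H\Big),
\end{equation}
where now $F=\ln[(\Pi+p)/2V]\le0$. The first term is controlled by (\ref{parts}). The second integrates to at most $4/\sqrt{V_0}$, and the third is bounded. So (\ref{lin}) holds with new constants, and $J<\infty$ implies $t_*<\infty$. This proves Result 4.

In particular, on the double-pole potential of \cite{GD} every phantom solution moving towards the pole ends in a big rip, for any $V_{SQ}<V_0$.

\section{Fates of the quintessence phantom}

We finally consider the ordinary phantom scalar $\chi$, with $P=-\dot\chi^2/2-V$ and $\rho=-\dot\chi^2/2+V$, in the universes of Sec.~2. Let its range end at $\chi_*\le\infty$, and define the integrals from $\chi_0$ to $\chi_*$
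\begin{equation}
K_1=\int\sqrt V\,d\chi,\quad
K_2=\int\Big(\int_{\chi_0}^\chi\sqrt V\Big)\frac{d\chi}{\sqrt V},\quad
K_3=\int\frac{\chi-\chi_0}{\sqrt V}\,d\chi .
\end{equation}

\noindent{\bf Result 5.} {\it Let $dV/d\chi>0$, $V\to\infty$ at $\chi_*$, $\rho_0>0$ and $\dot\chi_0>0$. There is a sudden singularity if and only if $K_1<\infty$, and a big freeze if and only if $K_1=\infty$ and $K_2<\infty$. Moreover,
\begin{equation}\label{chain}
\int\frac{\sqrt V}{dV/d\chi}\,d\chi<\infty\ \Longrightarrow\ t_*<\infty\ \Longrightarrow\ K_3<\infty .
\end{equation}
If $V^m\,dV/d\chi$ is monotonic near $\chi_*$ for some $m$, these three conditions are equivalent. There is then a big rip if and only if $K_2=\infty$ and $K_3<\infty$, and a little rip if and only if $K_3=\infty$. Without that assumption both fates can occur for one potential.}

\medskip
To see this, define $\Phi$ by $d\chi=\sqrt{2V}\,d\Phi$. Eqs.~(\ref{ham}) then hold with
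\[
\rho=V(1-u^2),\qquad \Pi=2Vu,\qquad \rho_V=1+u^2 .
\]
Since $\rho\ge\rho_0>0$ we have $|u|<1$, and the arguments of Sec.~2 give (\ref{H}) and (\ref{run}). If $\Phi_*=\infty$, all three $K_i$ diverge. In that case $t_*=\infty$ because $u<1$, and $\rho\to\infty$ as in Sec.~3.

Let $\Phi_*<\infty$ and $g=\sqrt\rho$. We have $g'\asymp\Pi$ and $V=\rho+\Pi u/2$, so $V\asymp g^2+g'$ as before. The only change in (\ref{key}) is that $u\asymp g'/(g^2+g')$. Instead of (\ref{SN}) we get
\begin{equation}
t_*\asymp X_0+S,\qquad \ln\frac{a(t_*)}{a_0}\asymp N+\int g\,d\Phi .
\end{equation}
Thus $t_*<\infty$ still implies $I_3<\infty$, and $\rho$ is still bounded exactly when $I_1<\infty$. In the latter case $P=\rho-2V$ diverges.

The scale factor is now bounded if and only if $\int W\,d\Phi<\infty$. Necessity follows from (\ref{Wg}). For sufficiency, the analogue of (\ref{half}) is $\int_{\bar\Phi}^\Phi W\,d\Phi\ge\frac38W^2/V$, so again $W^2/V\to0$. By (\ref{gW}) it follows that $g^2/g'\to0$, and so $g+g^3/g'\le CW$ near $\Phi_*$.

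For either finite or infinite $\Phi_*$, the field equation gives $\lambda/u\le2(\dot\Pi/\Pi+3H)/\sqrt V$. This is the final bound in (\ref{thirdQ}) with $F=\ln u<0$, so $J<\infty$ implies $t_*<\infty$. Result 3 also carries over, because (\ref{y}) holds with $f=2z\sqrt{z^2-1}$ and $u=\sqrt{1-z^{-2}}$, and these functions have the required properties.

It remains to change variables. We find
\[
I_1=\frac{K_1}{\sqrt2},\qquad I_3=\frac{K_3}2,\qquad
J=\frac12\int\frac{\sqrt V}{dV/d\chi}\,d\chi,\qquad
\int W\,d\Phi=X_0+\frac{K_2}2 .
\]
Since $V^mV'=\sqrt2\,V^{m+1/2}dV/d\chi$, regularity means the same in both variables. This proves Result 5.

The first integral in (\ref{chain}) is the one obtained from the slow-roll equations in \cite{KSS}. We see that its convergence suffices for a singularity whether or not the field rolls slowly. It is also necessary for regular potentials, but not in general. For $V\propto\chi^n$ we recover the big rip condition $n>4$ of \cite{ST}.

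Two earlier assignments have to be revised. For $V\propto\exp(\mu\chi^q)$ with $\mu,q>0$, the integral $K_3$ converges and the integrand of $K_2$ behaves as $\chi^{1-q}$. There is therefore a big rip for $q\le2$, and a big freeze only for $q>2$. The case $q=2$ is described in \cite{ST,KSS} as ending at finite scale factor. In fact $W^2/V\to0$ there, so that $g\asymp W$ and $\ln a\asymp\ln\chi\asymp\ln\ln\rho$ near the end. The scale factor diverges, although very slowly. Secondly, the potentials $V\propto(\chi_*-\chi)^{-n}$ are said in \cite{KSS} to give infinite density. This is so only for $n\ge2$. For $0<n<2$ the integral $K_1$ converges and the singularity is sudden.

\section{Conclusions and further comments}

The big rip of \cite{GD} belongs to a range of potentials that can be described exactly. For a regular potential increasing to infinity at $\Phi_*$, the tachyon and sub-quantum phantoms end in a big rip if and only if
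\[
\int^{\Phi_*}(\Phi_*-\Phi)\sqrt V\,d\Phi<\infty
\qquad\hbox{and}\qquad
\int^{\Phi_*}\frac1V\Big(\int^\Phi V\Big)^3d\Phi=\infty .
\]
Weaker poles give a singularity at finite scale factor, and stronger ones give a little rip. A potential without a pole gives no singularity at all, whereas for the ordinary phantom $\chi^5$ is already enough. The sub-quantum potential sets a threshold for entering the phantom regime, but it does not affect any of the tests.

The results have three limits. For increasing potentials with $I_2=J=\infty$ and $I_3<\infty$, which are necessarily irregular, our tests do not decide between the big and the little rip. Result 3 shows that for the tachyon the potential alone cannot always decide. Next, the sub-quantum statements refer to the real Lagrangian (\ref{PQ}); some such prescription is required, since the literal rotation is complex. Finally, the analysis is classical and spatially homogeneous. It has recently been argued that inhomogeneity can change the fate of a phantom universe \cite{SBW}. Apart from the continuation of solutions, the geometry entered our estimates only through $H\asymp\sqrt\rho$, so this is the relation one would need to examine in that setting.

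\end{document}
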